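# Exact long-distance correlation functions of the Brandt–Giesekus resonating-valence-bond ground state in three and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-distance behavior of the equal-time correlation functions in the exact ground state of the Brandt–Giesekus $U=\infty$ Hubbard model, in every dimension $D\ge3$. In the chains solved so far these functions decay exponentially. Here the decay is algebraic. The one-particle function is asymptotic to a dipolar kernel of order $|z|^{-D}$, and the momentum distribution is discontinuous at one point. The density, spin, and singlet-pair correlations are bounded by a multiple of $|z|^{-2D}$, so singlet-pair long-range order is absent. The coarse-grained density and spin correlations attain this order with exactly the amplitude of the non-interacting system. The proof shows that the Gutzwiller expansion converges at full projection, and it requires no small parameter.

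## I. Introduction

Few models of interacting electrons above one dimension have an exactly known ground state, and even a known wave function rarely reveals its correlations. Brandt and Giesekus [1] found the ground state of the $U=\infty$ Hubbard model on a $D$-dimensional perovskite-like lattice. Mielke [2], Strack [3], and Tasaki [4] extended the construction. Tasaki recognized its resonating-valence-bond (RVB) structure, computed the singlet-pair correlation on a tree, and raised the possibility of superconductivity. States of this type have recently attracted renewed interest [5].

Chains in this class were solved with transfer matrices [6–8]. Yamanaka, Honjo, Hatsugai, and Kohmoto [8] obtained the one-particle, density, spin, and singlet-pair correlation functions of three chains. They found exponential decay and regular momentum distributions, and they expected a gap throughout the class. Their geometric representation holds in any dimension but could be evaluated only in one. For the model of Ref. [1], Giesekus and Brandt [9] showed that one hole costs a vanishing energy in a large system. To our knowledge, its correlation functions have not been determined for any $D\ge3$.

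In this paper we obtain the long-distance behavior of the same four functions in that model for all $D\ge3$. It is shown that they behave as in a semimetal with one Fermi point. The infinite repulsion reduces the discontinuity of the momentum distribution but does not remove it. It leaves the coarse-grained density and spin correlations at large distances unchanged.

We use the diagrammatic expansion of Metzner, Vollhardt, and Gebhard [10]. Its convergence follows from an absence of complex zeros, proved by combining Asano-type contractions [11] with stable and hyperbolic polynomials [12–14]. Petrica [15] has applied such contractions to the projection onto singly occupied sites, obtaining zero-freeness for partial projection. We need a zero-free region that extends beyond full projection, uniformly in the volume. We also borrow the passage from zero-freeness to clustering [16], polynomial finite-range decompositions [17], and the use of translation invariance to obtain pointwise bounds [18].

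The paper is organized as follows. Section II defines the model and states the results. Section III represents the correlation functions by determinants, and Sec. IV evaluates them at large distances. Section V proves pointwise bounds and excludes singlet-pair order. Section VI is a summary, and four lemmas are proved in the appendices. A reader who wants only the physical conclusions needs Secs. II and IV E.

## II. Cell construction and the ground state

Let $D\ge3$, and let $L\ge3$ be odd. The $N=L^D$ cells are labeled by $n\in(\mathbb Z/L\mathbb Z)^D$. A site $x=(n,\mu)$ lies on the bond joining $n$ and $n+e_\mu$, and the cell $C_n$ consists of the $2D$ sites around $n$. For $D=3$ the cells are corner-sharing octahedra. We call $i=(x,\sigma)$ an orbital. Set
$$\mathcal P=\prod_x(1-n_{x\uparrow}n_{x\downarrow}),\qquad \alpha_{n\sigma}=\sum_{x\in C_n}c_{x\sigma},\qquad H=\sum_{n,\sigma}\alpha_{n\sigma}\mathcal P\alpha^\dagger_{n\sigma}. \tag{2.1}$$
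On the range of $\mathcal P$, and up to a function of the electron number, $H$ is the $U=\infty$ Hubbard Hamiltonian with hopping $-1$ between sites of the same cell. It is nonnegative and annihilates [1]
$$\Phi=\mathcal P\Psi,\qquad \Psi=\prod_{n,\sigma}\alpha^\dagger_{n\sigma}|0\rangle . \tag{2.2}$$
For even $L$ this state vanishes [9]. For odd $L$ it is nonzero (Sec. III A) and is the only ground state with $2N$ electrons (Appendix D). By symmetry, $\langle n_x\rangle=2/D$.

We write $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$ and $(-1)^z=(-1)^{z_1+\dots+z_D}$. Distances between sites are those between their cell labels. With $\omega$ the area of the unit sphere in $\mathbb R^D$, the dipolar kernel is
$$\Pi_{\mu\nu}(z)=\frac{\delta_{\mu\nu}-Dz_\mu z_\nu/|z|^2}{\omega|z|^D},\qquad \operatorname{tr}\Pi(z)^2=\frac{D(D-1)}{\omega^2|z|^{2D}}. \tag{2.3}$$
We shall show that $\langle c_i^\dagger c_j\rangle$ and $\langle n_in_j\rangle$ converge as $L\to\infty$. Asymptotic statements refer to these limits.

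**Result 1.** There is a constant $a$, with $1-2\sqrt{D-1}/D\le a\le1-1/D$, such that
$$\langle c^\dagger_{(0,\nu)\sigma}c_{(z,\mu)\sigma}\rangle=a\,(-1)^z\,\Pi_{\mu\nu}(z)+o(|z|^{-D}). \tag{2.4}$$
The momentum distribution $n(k)$, a $D\times D$ matrix, is continuous except at $\boldsymbol\pi=(\pi,\dots,\pi)$. There
$$n(\boldsymbol\pi+\kappa)=1-\frac1D-a+a\,\frac{\kappa\kappa^T}{|\kappa|^2}+o(1). \tag{2.5}$$

**Result 2.** Let $\mathcal U,\mathcal U'\subset\mathbb R^D$ be disjoint compact boxes. Let $N_\sigma(r\mathcal U)$ count the electrons of spin $\sigma$ on the sites $(n,\mu)$ with $n\in r\mathcal U$. Then
$$\lim_{r\to\infty}\langle N_\sigma(r\mathcal U);N_{\sigma'}(r\mathcal U')\rangle=-\delta_{\sigma\sigma'}\frac{D(D-1)}{\omega^2}\int_{\mathcal U}\int_{\mathcal U'}\frac{du\,du'}{|u-u'|^{2D}}. \tag{2.6}$$

**Result 3.** Let $b^\dagger_{xx'}=c^\dagger_{x\uparrow}c^\dagger_{x'\downarrow}+c^\dagger_{x'\uparrow}c^\dagger_{x\downarrow}$ create a singlet within a cell. For $x,y$ at distance $|z|\ge1$, uniformly in $L$,
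$$|\langle n_x;n_y\rangle|+|\langle S^z_xS^z_y\rangle|+|\langle b^\dagger_{xx'}b_{yy'}\rangle|\le C|z|^{-2D}. \tag{2.7}$$
For the density the exponent is sharp in every direction:
$$-\sum_{\mu,\nu}\langle n_{(z,\mu)};n_{(0,\nu)}\rangle\ge\bigl(a^2-o(1)\bigr)\operatorname{tr}\Pi(z)^2 . \tag{2.8}$$

Constants $C$ depend only on $D$, unless we say otherwise.

## III. Determinant representation of the correlation functions

### A. Norm of the ground state

Define $(Vf)(n,\mu)=f(n)+f(n+e_\mu)$ for each spin. The matrix $\Delta=V^*V$ is invertible because $L$ is odd. The Slater determinant $\Psi$ fills the range of the projector $Y=V\Delta^{-1}V^*$, and $Y_{ii}=1/D$.

For a complex matrix $K$ on the orbitals, let $K_X$ be its principal submatrix on both spins of a set $X$ of sites. Define
$$\Xi(K)=\sum_X(-1)^{|X|}\det K_X=\prod_x(1-\partial_{x\uparrow}\partial_{x\downarrow})\det(1+TK)\Big|_{T=0}=\mathbb E\det(1+\Theta K). \tag{3.1}$$
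Here $T$ is diagonal and $\partial_i=\partial/\partial T_i$. The matrix $\Theta$ is diagonal, with $(\Theta_{x\uparrow},\Theta_{x\downarrow})=\pm(1,-1)$ and independent fair signs.

By Wick's theorem, $\mathcal P$ multiplies the squared norm of a Slater determinant with projector $K$ by $\Xi(K)$. The polynomial $\Xi$ is even, and it is affine along every rank-one direction. We define gradients by $dF=\operatorname{tr}(\nabla F\,dK)$.

**Lemma 1.** Let $1<\tau<D/(2\sqrt{D-1})$. There is $\epsilon>0$, independent of $L$, such that with $K_+=\tau Y+\epsilon$ the polynomial $\Xi$ has no zero in the convex set
$$\Omega=\{K:\|K_+^{-1/2}KK_+^{-1/2}\|<1\}.$$

The proof is in Appendix A. Since $Y\in\Omega$, we have $\Phi\ne0$.

Fix $\tau$. Choose $\delta>0$ such that $tK+E\in\Omega$ whenever $0\le K\le Y$, $|t|\le1+\delta$, and $\|E\|\le2\delta$. An affine function $1+cs$ with no zero in $|s|\le\delta$ has $|c|\le1/\delta$. Applying this in rank-one directions gives
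$$\|(\nabla\log\Xi)(tK+E)\|\le1/\delta\qquad(\|E\|\le\delta). \tag{3.2}$$

### B. Correlation function $\langle c_i\mathcal Pc_j^\dagger\rangle$

Let $\Gamma_{ij}=\langle c_i\mathcal Pc^\dagger_j\rangle$ and $c^\dagger(f)=\sum_if_ic_i^\dagger$. We have $\mathcal Pc^\dagger(f)\Phi=\mathcal Pc^\dagger(f_\perp)\Psi$, where $f_\perp=(1-Y)f$. Adding this electron changes the projector $Y$ by a rank-one term, so
$$\Gamma=(1-Y)\bigl(1+\nabla\log\Xi(Y)\bigr)(1-Y). \tag{3.3}$$
The same formula holds for any Slater determinant whose projection is nonzero.

For different sites, the factor $\mathcal P$ in $\Gamma_{ij}$ may be dropped. On the diagonal, $\Gamma_{ii}=1-2/D$ is the probability of an empty site. Hence
$$\langle c_j^\dagger c_i\rangle=(1-1/D)\delta_{ij}-\Gamma_{ij}. \tag{3.4}$$

### C. Density and spin correlation functions

For a diagonal matrix $h$ near $1$, put $K_h=h^{1/2}K[1+(h-1)K]^{-1}h^{1/2}$. Then $Y_h$ is the projector of the Slater determinant $\prod_ih_i^{n_i/2}\Psi$. Thus $\langle\prod_ih_i^{n_i}\rangle$ is proportional to $\det[1+(h-1)Y]\,\Xi(Y_h)$. For $i\ne j$,
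$$\langle n_i;n_j\rangle=-|Y_{ij}|^2+\partial_{h_i}\partial_{h_j}\log\Xi(Y_h)\big|_{h=1}. \tag{3.5}$$

### D. The expansion

For $0\le K\le Y$ and $\lambda=t^2$, define
$$M[K]=\nabla_K\log\Xi(tK),\qquad g[K]=K-KMK,$$
$$\Gamma[K]=(1-K)(1+M)(1-K),\qquad \rho_{ij}[K]=\partial_{h_i}\partial_{h_j}\log\Xi(tK_h)\big|_{h=1}. \tag{3.6}$$
The physical values are $K=Y$ and $\lambda=1$. These functions are analytic for $|\lambda|\le1/\theta$, where $\theta=(1+\delta)^{-2}<1$. A superscript $(m)$ denotes the coefficient of $\lambda^m$. By (3.2) and Cauchy's estimate,
$$\|g^{(m)}\|+\|\Gamma^{(m)}\|\le C\theta^m. \tag{3.7}$$

Let $0\le K'\le Y$ as well, and write $\|\cdot\|_1$ for the trace norm. Integrate (3.2) along the segment from $K$ to $K'$. For $E$ and $h-1$ in a small complex ball of fixed operator norm, both
$$\log\Xi(t(K+E))-\log\Xi(t(K'+E))\quad\text{and}\quad\log\Xi(tK_h)-\log\Xi(tK'_h)$$
are then bounded by $C\|K-K'\|_1$. Cauchy's estimate in $E$ gives $\|M[K]-M[K']\|_1\le C\|K-K'\|_1$. Using it also in $h$ and $\lambda$, we obtain
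$$\|X^{(m)}[K]-X^{(m)}[K']\|_1\le C\theta^m\|K-K'\|_1\qquad(X=g,\Gamma), \tag{3.8}$$
$$\Bigl|\sum_{i,j}f_if'_j\bigl(\rho^{(m)}_{ij}[K]-\rho^{(m)}_{ij}[K']\bigr)\Bigr|\le C\theta^m\|f\|_\infty\|f'\|_\infty\|K-K'\|_1. \tag{3.9}$$

To describe the coefficients, let $u_i=\bar\psi_i\psi_i$ in the Gaussian Grassmann average for which $\prod_{i\in I}u_i$ has mean $\det(K_{ij})_{i,j\in I}$. Then $\det[1+(h-1)K]\,\Xi(tK_h)$ is the average of
$$\exp\Bigl[\sum_i(h_i-1)u_i-\lambda\sum_xh_{x\uparrow}h_{x\downarrow}u_{x\uparrow}u_{x\downarrow}\Bigr]. \tag{3.10}$$
At $h=1$ the full propagator is $g$.

By the linked-cluster theorem, the coefficients of order $m$ in (3.6) are sums of connected diagrams with at most $C(m+1)$ lines $K$. This gives the following *locality*. If $K$ has range $R$, the $(i,j)$ entry of order $m$ vanishes beyond the distance $C(m+1)R$, and it depends only on $K$ within that distance of $i$.

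## IV. Explicit calculations of the correlation functions

### A. Band structure in the single-electron problem

The hopping matrix is $2-VV^*$. With $v_\mu(k)=1+e^{ik_\mu}$, it has one dispersive band $2-|v|^2$ and $D-1$ flat bands at energy $2$. The bands touch at $k=\boldsymbol\pi$. The symbol of $Y$ is $\hat Y=vv^*/|v|^2$.

Write $k=\boldsymbol\pi+\kappa$. Call a symbol *negligible* if its derivatives of order $p\le D+2$ are continuous for $\kappa\ne0$ and are $O(|\kappa|^{1-p})$. A dyadic shell $|\kappa|\sim s$ contributes $O\bigl(s^{D+1}\min\{1,(s|z|)^{-D-2}\}\bigr)$ to its kernel. The kernel is therefore $O(|z|^{-D-1})$. Multiplication by $\hat Y$ preserves this class.

Near $\boldsymbol\pi$, the symbol $\hat Y$ differs from $\kappa\kappa^T/|\kappa|^2$ by a negligible one. Thus, in infinite volume,
$$Y(z)=(-1)^z\,\Pi(z)+O(|z|^{-D-1}). \tag{4.1}$$

### B. Decomposition into length scales

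For $l=0,1,\dots$, define polynomials $p_l$ of degree less than $D2^l$ by
$$p_l(4D\sin^2\phi)=\Bigl(\frac{\sin2^l\phi}{2^l\sin\phi}\Bigr)^{2D},\qquad K_l=1-p_l(VV^*).$$
We have $p_l(0)=1$ and $0\le p_l(s)\le\min\{1,(4^{1-l}D/s)^D\}$ on $(0,4D]$. Hence $K_0=0$, $0\le K_l\le Y$, and $K_l$ has range at most $C2^l$.

The eigenvalues of $\Delta$ are at least $|\kappa|^2/C$, with $\kappa\in\frac{2\pi}L(\mathbb Z+\frac12)^D$ in the Brillouin zone. Summing over them gives
$$\|Y-K_l\|_1=\operatorname{tr}p_l(\Delta)\le CN2^{-lD}. \tag{4.2}$$

Let $X_l^{(m)}=X^{(m)}[K_l]-X^{(m)}[K_{l-1}]$. The entries of a translation-invariant matrix are bounded by its trace norm divided by $N$. Use this fact in (3.8), and take plane waves for $f,f'$ in (3.9). We find
$$|(g_l^{(m)})_{ij}|+|(\Gamma_l^{(m)})_{ij}|+\|\rho_l^{(m)}\|\le C\theta^m2^{-lD}. \tag{4.3}$$
By locality, each entry is independent of $L$ once $L$ is large. The bound (4.3) is summable in $l$ and $m$, so the thermodynamic limit exists.

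At distance $|z|$, only the scales with $C(m+1)2^l\ge|z|$ contribute. For $K=Y$ we therefore obtain, uniformly in $L$,
$$|g^{(m)}(z)|+|\Gamma^{(m)}(z)|\le C\theta^m(m+1)^D(1+|z|)^{-D}. \tag{4.4}$$
The indicator functions of $r\mathcal U$ and $r\mathcal U'$ have $\ell^2$ norms $O(r^{D/2})$, and their supports are at a distance of order $r$. For any fixed pair of spins and $r\ge1$, the same argument gives
$$\Bigl|\sum_{i\in r\mathcal U,\ j\in r\mathcal U'}\rho^{(m)}_{ij}\Bigr|\le C_{\mathcal U,\mathcal U'}\,\theta^m(m+1)^D. \tag{4.5}$$

The right-hand sides are summable in $m$. By dominated convergence, *it suffices to find the long-distance limit of each order separately*. Below, identities are understood order by order in $\lambda$ until we set $\lambda=1$, and error constants may depend on the order.

### C. One-particle function and momentum distribution

Let $\Sigma$ be the one-particle irreducible self-energy of (3.10), and put $A=h+\Sigma$. At $h=1$, Dyson's equations $g=Y(1+\Sigma Y)^{-1}$ and $M=\Sigma-\Sigma g\Sigma$ give
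$$g=Y(YAY)^{-1}Y,\qquad \Gamma=A-AgA, \tag{4.6}$$
where the inverse is taken on the range of $Y$.

We expand $\Sigma$ in skeleton diagrams [19]. Each order is a finite sum of graphs whose lines carry coefficients of $g$, which are bounded by (4.4). The following power-counting estimate is proved in Appendix B.

**Lemma 2.** Place the vertices of a fixed graph on the lattice or the torus, and give a line of length $d$ the weight $(1+d)^{-D}$. Let $d_1\ge d_2\ge\cdots$ be the edge lengths of a shortest tree spanning the positions. Suppose every partition of the vertices into $p\ge2$ classes is crossed by at least $2p-2+e$ lines, where $e\in\{0,1\}$. Then the following hold uniformly in $L$.

(a) With one vertex fixed, the total weight is finite. The part with $d_1>R$ is $O(R^{-D})$.

(b) With two vertices fixed at distance $|z|$, the total weight is $O(|z|^{-(2+e)D})$.

(c) In (b), the part with $d_2>R$ is $O(|z|^{-2D}R^{-D})$. The part in which $d_2\le R$ and at least four lines have length at least $d_1$ is $O(R^{2D}|z|^{-4D})$.

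Consider a proper nonempty set of vertices in a skeleton self-energy diagram. The number of lines leaving it, external legs included, is even. It cannot be $0$ or $2$, since the diagram would then be disconnected, be reducible, or contain a self-energy insertion.

A partition into $p$ classes is thus crossed by at least $(4p-2)/2$ internal lines. Lemma 2 applies with $e=1$. The diagrams converge as $L\to\infty$, and
$$\Sigma(z)=O(|z|^{-3D}).$$
A similar decay is known for weakly random conductances [20].

It follows that $\hat A$ has $2D-1\ge D+2$ continuous derivatives. Lattice reflections and permutations act on the $D$ plane waves with $k=\boldsymbol\pi$ by sign changes and permutations. This representation is irreducible, so $\hat A(\boldsymbol\pi)$ is a scalar $a=1-\lambda/D+\cdots$. The symbol $\hat A-a$ is then negligible.

Equation (4.6) passes to infinite volume by convergence of Riemann sums. It gives
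$$\hat g=a^{-1}\hat Y+\text{negligible},\qquad \hat\Gamma=a(1-\hat Y)+\text{negligible}. \tag{4.7}$$

By (3.7) and (4.7), the coefficients of both $a$ and $a^{-1}$ are at most $C\theta^m$. Both series converge absolutely at $\lambda=1$, so $a\ne0$ there. The series for $\hat\Gamma$ converges uniformly in $k\neq\boldsymbol\pi$, which with (3.4) proves (2.5) and the continuity. Equations (4.1), (4.4), and (4.7) prove (2.4).

It remains to bound $a$ at $\lambda=1$. Since $\Gamma\ge0$ and $n(k)\ge0$, we have $0<a\le1-1/D$. For a unit vector $f$ in the range of $Y$, the matrix $Y+sff^*$ lies in $\Omega$ for $0\le s\le\tau-1$. Hence $1+(\tau-1)\langle f,Mf\rangle>0$, and
$$\langle f,gf\rangle=1-\langle f,Mf\rangle\le\frac{\tau}{\tau-1}.$$
Thus $a\ge1-1/\tau$. Letting $\tau$ increase to its limit completes the proof of Result 1.

### D. Density and spin correlation functions

Let $i$ and $j$ be orbitals whose cell labels differ by $z$. The function $\langle n_i;n_j\rangle$ is the sum of connected diagrams with two marked vertices. They come from differentiating the exponent of (3.10) with respect to $h_i$ and $h_j$, and each has two or four legs.

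Absorb all unmarked self-energy insertions into the lines $g$. Every nonempty set of unmarked vertices is then left by at least four lines. Every other proper nonempty set is left by at least two. Lemma 2 applies with $e=0$.

Take $R=|z|^{1/2}$ in Lemma 2(c). Up to an error $O(|z|^{-2D-1/2})$, we may keep only the configurations with two clusters of diameter $O(R)$. Each cluster contains one marked vertex, and exactly two lines join them. By (4.1) and (4.7), each of these lines may be replaced, within the same error, by $a^{-1}\Pi(z)$ times the staggered sign of its endpoints.

Cutting the two lines leaves two diagrams, each with one marked vertex, two legs, and no unmarked self-energy part. These are precisely the skeleton diagrams of $\partial A/\partial h_i$ and $\partial A/\partial h_j$. Every pair occurs, because gluing two such diagrams creates no unmarked set left by fewer than four lines.

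Each of these diagrams satisfies the hypothesis of Lemma 2, since a partition is crossed by at least $[4(p-1)+2-2]/2$ lines. By part (a), the restriction on the cluster diameters can be removed. Define the $D\times D$ matrices
$$(J^i_{\sigma''})_{\mu\nu}=\sum_{n,n'}(-1)^{n-n'}\frac{\partial A_{(n,\mu)\sigma'',(n',\nu)\sigma''}}{\partial h_i}\bigg|_{h=1}.$$
We have shown that
$$\langle n_i;n_j\rangle=-a^{-2}\sum_{\sigma''}\operatorname{tr}\bigl[J^i_{\sigma''}\Pi(z)J^j_{\sigma''}\Pi(z)\bigr]+O(|z|^{-2D-1/2}). \tag{4.8}$$

A Ward identity fixes the sum of the $J$'s over a unit cell. On the torus, set $h=c$ on all orbitals of spin $\sigma$, and $h=1$ on the others. The two-leg vertices resum to replace the lines $Y$ of spin $\sigma$ by $Y/c$. Each four-leg vertex gains a factor $c$.

A self-energy diagram with $v$ four-leg vertices has $v-1$ internal lines with the spin of its legs and $v$ with the opposite spin. Therefore $A$ is multiplied by $c$ for spin $\sigma$ and is unchanged for the other spin. Differentiate at $c=1$ and let $L\to\infty$, using Lemma 2(a). This gives
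$$\sum_\mu J^{(0,\mu)\sigma}_{\sigma''}=\delta_{\sigma\sigma''}\,a\,\mathbb 1 . \tag{4.9}$$

The factors $a$ now cancel in (4.8):
$$\sum_{\mu,\nu}\langle n_{(z,\mu)\sigma};n_{(0,\nu)\sigma'}\rangle=-\delta_{\sigma\sigma'}\operatorname{tr}\Pi(z)^2+O(|z|^{-2D-1/2}). \tag{4.10}$$
The main term is of order zero in $\lambda$. After summation over $r\mathcal U\times r\mathcal U'$, it tends to the right-hand side of (2.6), while every higher order contributes $O(r^{-1/2})$. The bound (4.5) proves Result 2.

### E. Discussion

Without interaction, $n(k)=\hat Y(k)$, and the occupation at $\boldsymbol\pi$ jumps by $1$ between the dispersive and the flat bands. At $U=\infty$ the jump is $a$. For $D=3$ we have $0.057<a\le2/3$, and $a\to1$ as $D\to\infty$. Thus the exponential decay and the regular momentum distribution of Ref. [8] do not extend to the whole class.

The two-particle amplitude is not renormalized. For $D=3$, the coarse-grained correlations per unit cell are
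$$-\frac{3}{4\pi^2|z|^6}\ \text{ for the density},\qquad-\frac{3}{16\pi^2|z|^6}\ \text{ for }S^z .$$

We note what has not been obtained. The constant $a$ is given by a convergent series rather than in closed form. The exact two-particle amplitude is proved in the coarse-grained form (2.6), while pointwise we prove only the bounds of Result 3. The half-filled case $D=2$ lies outside Lemma 1.

## V. Absence of singlet-pair order

A real polynomial is *stable* if it has no zero with all variables in the open upper half-plane. The following operations give a stable polynomial or zero [12]:

- differentiating, or taking limits;
- identifying variables, or giving a variable a real value;
- applying a real Möbius automorphism of the half-plane to a variable and clearing the denominator.

If $p_0+p_1s+p_2s'+p_3ss'$ is stable, solving for $s'$ gives Rayleigh's inequality
$$p_0p_3\le p_1p_2. \tag{5.1}$$

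### A. Adding electrons

For vectors $f_1,f_2,\dots$, put $B=\sum_ls_lf_lf_l^*$. The Cauchy–Binet formula and Wick's theorem give
$$\sum_I\prod_{l\in I}s_l\,\Bigl\|\mathcal P\prod_{l\in I}c^\dagger(f_l)|0\rangle\Bigr\|^2=\det(1+B)\,\Xi\bigl(B(1+B)^{-1}\bigr). \tag{5.2}$$
If $\operatorname{Im}B>0$, then $B(1+B)^{-1}$ also has positive imaginary part, and the right-hand side is nonzero by step 1 of Appendix A. A limiting argument shows that (5.2) is stable.

Write $\Gamma(f)=\langle f,\Gamma f\rangle$ and
$$\mathcal R(f,f')=\Gamma(f)\Gamma(f')-\|\mathcal Pc^\dagger(f)c^\dagger(f')\Phi\|^2/\|\Phi\|^2 .$$
Differentiating (5.2) with respect to the variables of the occupied vectors and using (5.1) gives $\mathcal R\ge0$. This holds for every nonzero projected Slater determinant. In other words, adding an electron can only decrease $\Gamma(f)$.

For a cube $Q$ of cells, let $\Gamma_Q$ refer to the state (2.2) with the product restricted to $n\in Q$. Then $\gamma_Q=\Gamma_Q-\Gamma$ is a nonnegative quadratic form that decreases as $Q$ grows. The next lemma is proved in Appendix C.

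**Lemma 3.** (a) Suppose $Q$ and $Q'$ have no site in common, and $f,f'$ are supported on their respective sites. Then $\mathcal R(f,f')\le\gamma_Q(f)\gamma_{Q'}(f')$.

(b) If $Q$ is a cube of side $\ell<L$ and $e_i$ is an orbital within a bounded distance of its center, then $\gamma_Q(e_i)\le C\ell^{-D}$.

Choose cubes of side proportional to $|z|$ around two distant cells. For vectors $f,f'$ of bounded norm supported in those cells, Lemma 3 gives
$$0\le\mathcal R(f,f')\le C|z|^{-2D}. \tag{5.3}$$

### B. Density and spin correlation functions

An electron can be added only to an empty site. Hence $\mathcal R(e_{x\uparrow},e_{y\uparrow})=-\langle n_x;n_y\rangle$, and (5.3) bounds the density correlation.

For the lower bound, take $f=e_{x\uparrow}$ and $f'=e_{y\uparrow}-(\Gamma_{xy}/\Gamma_{xx})e_{x\uparrow}$, with all entries for spin up. The inequality $\mathcal R(f,f')\ge0$ becomes
$$-\langle n_x;n_y\rangle\ge|\Gamma_{xy}|^2 .$$
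Together with (2.4), this proves (2.8).

Let $P_{\alpha\beta}$ be the probability that $x,y$ are in the states $\alpha,\beta\in\{0,\uparrow,\downarrow\}$. In (3.1), take $K=Y$ and apply the factors $1-\partial_{w\uparrow}\partial_{w\downarrow}$ only for $w\ne x,y$. With $T=h-1$, the result is the generating polynomial of the occupations of $x$ and $y$. It is stable by step 1 of Appendix A.

Set one variable $h$ at each of the two sites to zero. Then (5.1) gives $r_\sigma=P_{\uparrow0}P_{0\sigma}-P_{00}P_{\uparrow\sigma}\ge0$. Spin-flip symmetry yields
$$-\langle n_x;n_y\rangle=2(r_\uparrow+r_\downarrow),\qquad 4P_{00}\langle S^z_xS^z_y\rangle=2(r_\downarrow-r_\uparrow).$$
Since $P_{00}=(1-2/D)^2+\langle n_x;n_y\rangle$ is bounded below at large distances, the spin bound in (2.7) follows. A related two-site inequality at half filling appears in Ref. [15].

### C. Singlet-pair correlation function

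For disjoint pairs, $\langle b^\dagger_{xx'}b_{yy'}\rangle$ is a sum of four terms of the form
$$W=\langle c_{y'\downarrow}c_{y\uparrow}\mathcal Pc^\dagger_{x\uparrow}c^\dagger_{x'\downarrow}\rangle .$$
Expand in the sets $I,I'$ of sites occupied by up and down electrons:
$$\|\Phi\|^2W=\sum_{I\cap I'=\emptyset}\det[e_y,V]_I\,\det[e_x,V]_I\,\det[e_{y'},V]_{I'}\,\det[e_{x'},V]_{I'} .$$
Here $[e_x,V]_I$ is the spinless matrix $V$ with the column $e_x$ adjoined, restricted to the rows $I$. This expression is symmetric in $x'$ and $y'$. Hence $W=\langle c_{x'\downarrow}c_{y\uparrow}\mathcal Pc^\dagger_{x\uparrow}c^\dagger_{y'\downarrow}\rangle$.

Now take $f=e_{x\uparrow}+\zeta e_{x'\downarrow}$ and $f'=e_{y\uparrow}+\zeta'e_{y'\downarrow}$ with $|\zeta|=|\zeta'|=1$. The product $\Gamma(f)\Gamma(f')$ does not depend on these phases. Therefore $W$ is the Fourier coefficient of $\bar\zeta\zeta'$ in $\mathcal R(f,f')$, and (5.3) gives $|W|\le C|z|^{-2D}$.

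This completes the proof of Result 3. The singlet-pair correlation is absolutely summable, so it has no long-range order.

## VI. Summary

We studied the exact RVB ground state of the Brandt–Giesekus model in all dimensions $D\ge3$. Its one-particle function is asymptotically dipolar, and its momentum distribution is singular at one point. The density and spin correlations have the exponent $2D$, and their coarse-grained amplitude equals the non-interacting one. The singlet-pair correlation decays at least as fast, so the state has no singlet-pair long-range order.

## Appendix A

We prove Lemma 1 in three steps.

*Step 1: half-planes.* Let $\operatorname{Im}K=(K-K^*)/2i>0$. Then $\det(1+TK)=\det K\,\det(K^{-1}+T)$ is nonzero whenever all $\operatorname{Im}T_i\le0$.

Consider the two variables of one site, in which the polynomial reads $p_0+p_1s+p_2s'+p_3ss'$. We have $p_0\neq0$. If $p_0=p_3$, then setting $s=s'$ gives two roots in the open upper half-plane whose product is $1$, which is impossible. So $p_0-p_3\ne0$, and each operation in (3.1) preserves the absence of zeros.

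Thus $\Xi(K)\ne0$ if $\operatorname{Im}K$ is positive definite, and by conjugation also if it is negative definite. For Hermitian $K$, apply this to $K+i0$. It shows that the polynomial obtained after any number of the operations is stable or zero.

*Step 2: a real segment.* Let $K=sK_+$ with $0\le s\le1$, and suppose that $\Xi>0$ up to this value of $s$. Perform the operations in (3.1) at all sites but $x$, and divide by $\Xi(K)$. The result has the form
$$(1+y)+q\,(T_{x\uparrow}+T_{x\downarrow})+y\,T_{x\uparrow}T_{x\downarrow}.$$
By symmetry, $q$ and $y$ do not depend on $x$. Inequality (5.1) gives
$$y(1+y)\le q^2. \tag{A1}$$

With $M=\nabla\log\Xi(K)$, we have
$$M_{ii}=-q,\qquad(KM)_{ii}=-y,\qquad(K-KMK)_{ii}=q. \tag{A2}$$
The first identity follows by differentiating the minors in (3.1), and the second by scaling their $i$-th row. For the third, evaluate the middle expression of (3.1) at a general $T$. It equals $\det(1+TK)\,\Xi\bigl(K(1+TK)^{-1}\bigr)$. Then differentiate with respect to $T_i$ at $T=0$.

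The matrix $K$ has the two eigenvalues $\tau_1=s(\tau+\epsilon)$ and $\tau_2=s\epsilon$, so $K^2=(\tau_1+\tau_2)K-\tau_1\tau_2$. Taking traces in (A2) gives
$$(1+\tau_1\tau_2)\,q=s(\tau/D+\epsilon)+(\tau_1+\tau_2)\,y. \tag{A3}$$

Put $y_0=1/(D-2)$. The condition on $\tau$ says precisely that $\tau(1/D+y_0)<\sqrt{y_0(1+y_0)}$. For small $\epsilon$, equations (A1) and (A3) therefore exclude $y=y_0$.

Since $y$ is continuous and vanishes at $s=0$, it stays below $y_0$. Hence
$$s\,\frac{d}{ds}\log\Xi(sK_+)=\operatorname{tr}KM>-2DNy_0 ,$$
and $\Xi$ cannot reach zero. As $\Xi$ is even, $\Xi(sK_+)>0$ for $-1\le s\le1$.

*Step 3: the matrix ball.* We use Gårding's theorem [13]. Let $F$ be a real homogeneous polynomial with $F(e)\ne0$, such that $b\mapsto F(v+be)$ has only real roots for every real $v$. Then the component of $\{F\ne0\}$ containing $e$ is a convex cone, and $F(e'+iv)\ne0$ for every $e'$ in this cone and every real $v$.

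Let $\Theta'=K_+^{1/2}\Theta K_+^{1/2}$, and define
$$F(B,w)=\mathbb E\det\bigl[(B+w)+\Theta'(B-w)\bigr].$$
We have $F(B,0)=\Xi(K_+)\det B$ and
$$F(B,1)=\det(B+1)\,\Xi(K_+^{1/2}XK_+^{1/2}),\qquad X=(B-1)(B+1)^{-1}.$$
Thus $F$ is real for Hermitian $B$ and real $w$. If $\operatorname{Im}B$ is definite, so is $\operatorname{Im}X$. By step 1, the hypothesis of the theorem holds with $e=(\mathbb 1,0)$.

The cone contains $(P,0)$ for every positive definite $P$. By step 2, it contains $(b\mathbb 1,1)$ for every $b>0$. By convexity, it contains $(P,1)$ for every positive definite $P$.

Hence $F(B,1)\ne0$ whenever $B+B^*>0$. Every $X$ with $\|X\|<1$ arises from such a $B$, namely $B=(1+X)(1-X)^{-1}$. This proves Lemma 1.

The segment argument of step 2 plays the role that the barrier method plays in Ref. [14].

## Appendix B

We prove Lemma 2. Remove the $l$ longest edges of the shortest spanning tree. The remaining $l+1$ classes are at mutual distances at least $d_l$, since otherwise the tree could be shortened. So at least $2l+e$ lines of the graph have length at least $d_l$. Ordering the lines by length, we bound the weight by
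$$(1+d_1)^{-eD}\prod_l(1+d_l)^{-2D}. \tag{B1}$$

There are finitely many abstract trees on the vertices. For each of them, (B1) can be summed edge by edge. An edge restricted to length greater than $R$ contributes $O(R^{-D})$, which proves (a).

Suppose two of the $v$ vertices are at distance $|z|$. Some edge on the tree path between them has length at least $|z|/v$. Bound its factor by $C|z|^{-2D}$, use $d_1\ge|z|/v$, and sum over the other edges. This proves (b).

If $d_2>R$, one of those other edges is longer than $R$, which gives the first part of (c). If four lines have length at least $d_1$, the bound (B1) with $e=0$ improves by the factor $[(1+d_2)/(1+d_1)]^{2D}$. This gives the second part. For a graph with two vertices we set $d_2=0$.

## Appendix C

We prove Lemma 3.

*(a)* In (5.2), take the vectors of all the $\alpha^\dagger_{n\sigma}$, together with $f$ and $f'$. Differentiate with respect to the variables of the cells in $Q\cup Q'$, and give all other cells a common variable $s$. We obtain a stable polynomial
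$$Z(s)\bigl[1+\xi u(s)+\xi'u'(s)+\xi\xi'w(s)\bigr],$$
where $\xi,\xi'$ are the variables of $f,f'$, and $Z(s)>0$ for $s\ge0$. Put
$$r=uu'-w,\qquad X=u(0)-u,\qquad X'=u'(0)-u'.$$

At $s=0$ the state factorizes, so $r(0)=0$. As $s\to\infty$, the three functions $r,X,X'$ tend to $\mathcal R(f,f')$, $\gamma_Q(f)$, and $\gamma_{Q'}(f')$.

A real rational function with nonnegative imaginary part in the upper half-plane is nondecreasing between its poles. Stability at $\xi=0$ shows that $X'$ is such a function, so $X'\ge0$ for $s\ge0$.

Substitute $\xi=-1/(u(0)+\beta)$ and $\xi'=-1/(u'(0)+\beta')$. This shows that
$$Z(s)\bigl[(\beta+X)(\beta'+X')-r\bigr]$$
is stable in $(s,\beta,\beta')$. Fix a real $\beta'>0$ and solve for $\beta$. The function
$$\phi(s)=X-\frac{r}{\beta'+X'}$$
must have nonnegative imaginary part in the upper half-plane. It has no pole on $[0,\infty)$, and $\phi(0)=0$. Hence $\phi\ge0$ there, that is, $r\le X(\beta'+X')$. Letting $s\to\infty$ and $\beta'\to0$ proves (a).

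*(b)* Let $Y_Q\le Y$ project onto the span of the cell vectors of $Q$, and set $K_l^Q=1-p_l(V1_QV^*)$. Up to a staggered sign, $\Delta$ restricted to $Q$ is the Dirichlet Laplacian. Its eigenvalues are at least $|\mathbf m|^2/(C\ell^2)$, with $\mathbf m\in\{1,\dots,\ell\}^D$. As in (4.2),
$$0\le K_l^Q\le Y_Q,\qquad\|Y_Q-K^Q_l\|_1\le C\ell^D2^{-lD}.$$

Decompose $\Gamma_Q$ and $\Gamma$ into orders $m$ and scales $l$. Let $Q_0$ be the concentric cube of half the side. By locality, their diagonal entries in $Q_0$ agree unless $C(m+1)2^l\ge\ell$. Equations (3.8) and (4.3) then give
$$\sum_{i\in Q_0}\gamma_Q(e_i)\le C\sum_m\ \sum_{l:\,C(m+1)2^l\ge\ell}\theta^m\ell^D2^{-lD}\le C.$$

So for each direction and spin, some orbital in $Q_0$ has $\gamma_Q(e_i)\le C\ell^{-D}$. Translate this orbital to the prescribed position. The translated cube lies inside a cube of side $3\ell$ centered near that position, and $\gamma$ decreases when the cube grows. Replacing $\ell$ by $\ell/3$ proves (b) for large $\ell$. For bounded $\ell$, use $\gamma_Q(e_i)\le1$.

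## Appendix D

**Lemma 4.** The state $\Phi$ is the only ground state with $2N$ electrons, up to a constant factor. (Tasaki [4] proved uniqueness under other boundary conditions.)

Assign a spinor $s_x\in\mathbb C^2$ to each site. Let $\pi_s$ be the homomorphism $c^\dagger_{x\sigma}\mapsto s_{x\sigma}\tilde c_x^\dagger$ into a spinless Fock space. Then $\pi_s\mathcal P=\pi_s$. A state $\psi$ in the range of $\mathcal P$ is determined by the polynomial $\pi_s\psi$. The coefficient of a set of occupied sites in $\pi_s\psi$ involves only the spinors on that set.

Let $\psi$ have $2N$ electrons and $H\psi=0$. Then $\mathcal P\alpha^\dagger_{n\sigma}\psi=0$, so all the $2N$ creation operators $\pi_s(\alpha^\dagger_{n\sigma})$ annihilate $\pi_s\psi$. Since $\Phi\ne0$, they are linearly independent for generic $s$. Hence $\pi_s\psi=G(s)\,\pi_s\Phi$ with a rational function $G$.

Because $\langle n_x\rangle=2/D<1$, the state $\Phi$ has a nonzero coefficient for some set not containing $x$. Comparing that coefficient on both sides shows that $G$ does not depend on $s_x$. This holds for every $x$, so $G$ is constant.
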